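\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts,mathrsfs}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Constr}[Lemma]{Construction}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\AAA}{\mathscr{A}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Art}{Art}
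\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Abelian varieties with automorphisms]
{Deformation rings of abelian varieties with automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rings of characteristic $p$ are deformation rings of
principally polarised abelian varieties over $\bar\FF_p$ with automorphisms
or endomorphisms. All algebraisable rings occur, already for one fixed finite
group, and every connected projective scheme is a component of a fixed locus
on a Siegel moduli scheme. Thus Murphy's law holds in characteristic $p$.
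We also show that it fails modulo $p^2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraic closure of $\FF_p$ and let $W=W(k)$. The universal
deformation ring of an abelian variety $A$ over $k$, with or without a
principal polarisation $\lambda$, is a power series ring over $W$
\cite{Oort-Local}. The condition that a given group of automorphisms, or
more generally a set of endomorphisms, lifts along with $A$ defines a
quotient $R$ of this ring. The classical lifting problem
\cite{Deuring,Oort-Lifting,CCO} concerns the points of $R$ in
characteristic zero.

The ring $R$ is understood in a number of cases. For a finite group of order
prime to $p$ it is again a power series ring. For an elliptic curve with
one endomorphism it is governed by the quasi-canonical lifts of Gross
\cite{Gross}. For the action of a maximal order it is described by local
models \cite{Deligne-Pappas,Rapoport-Zink}, which are defined by specific
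matrix equations and need not be flat \cite{Pappas}.

Here we consider the inverse problem: which rings occur as $R$? For
representations of profinite groups the corresponding problem was solved by
Dorobisz \cite{Dorobisz} and by Eardley and Manoharmayum \cite{EM}. In
geometry, Vakil \cite{Vakil} proved that many deformation spaces satisfy
\emph{Murphy's law}, which means that every singularity of finite type over
$\ZZ$ appears up to smooth parameters. To our knowledge it was not known
whether this holds for abelian varieties with automorphisms or with
endomorphisms.

In characteristic $p$ there is a complete answer, and no smooth parameters
are needed. Let us call a $k$-algebra \emph{algebraisable} if it is the
completed local ring of a $k$-scheme of finite type at a closed point.

\begin{MainThm}
\label{Th-A}
For each prime $p$ there is a finite group $G$ such that for a complete
noetherian local $k$-algebra $R$ with residue field $k$ the following
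conditions are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
$R$ is algebraisable.
\item
$R$ is the universal deformation ring of a principally polarised abelian
variety over $k$ with an action of $G$.
\item
$R$ is the universal deformation ring of a principally polarised abelian
variety over $k$ with a set of endomorphisms.
\end{enumerate}
If they hold, $R$ is also the universal deformation ring of an unpolarised
abelian variety with an action of $G$.
\end{MainThm}

The deformation rings are formed over $W$, so the equation $p=0$ is part of
the assertion. The group $G$ is explicit; see \eqref{Eq-G}. In place of the
action of $G$ one can take a single endomorphism in the polarised case, and
two endomorphisms in the unpolarised case; see Corollary \ref{Co-End}.

The proof also gives a global statement. For $N\ge 3$ prime to $p$ let
$\MMM_{g,N}$ be the smooth $W$-scheme that classifies principally polarised
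abelian schemes of dimension $g$ with a symplectic level $N$ structure. It
carries an action of $\Sp_{2g}(\ZZ/N\ZZ)$.

\begin{MainThm}
\label{Th-B}
Let $Y$ be a projective $k$-scheme and let $N\ge 3$ be prime to $p$. There
are an integer $g$ and a homomorphism $G\to\Sp_{2g}(\ZZ/N\ZZ)$ such that $Y$
is isomorphic to an open and closed subscheme of the fixed point scheme
$(\MMM_{g,N})^G$.
\end{MainThm}

Let us indicate the construction. As in the families of Moret-Bailly
\cite{Moret-Bailly}, we divide a constant abelian variety by a moving
subgroup of $\alpha_p^n$. Such subgroups are parametrised by a Grassmannian,
and by a result of Reineke \cite{Reineke}, the condition that a subspace is
stable under given operators can define an arbitrary projective variety.

Two difficulties have to be resolved. First, the operators must come from a
finite group that acts on a lattice $\Lambda$ in characteristic zero, while
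a modular representation does not lift in general. Second, the quotient must
have no equivariant deformations other than those of the subgroup. Each
difficulty is removed by adding an alternating group as a factor of $G$. The
first factor makes a given modular representation the module of coinvariants
of a lattice. The second factor ensures that there are no non-zero
equivariant maps $(\Lambda\otimes k)/U\to U$ for the relevant subspaces $U$.
By crystalline deformation theory this vanishing excludes the unwanted
deformations.

\subsubsection*{Lifts modulo $p^2$}

For a finite group action, $R[1/p]$ is regular because the order of the
group is invertible. It is less obvious that Theorem \ref{Th-A} does not
even extend to rings annihilated by $p^2$.

\begin{MainThm}
\label{Th-C}
Let $R$ be the universal deformation ring of an abelian variety over $k$
with a set of endomorphisms, with or without a principal polarisation. If
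these data lift to $W/p^2W$, then
\[
R/pR\cong k[[x_1,\ldots,x_d]]/I
\quad\text{with}\quad
I\subseteq(x_1^p,\ldots,x_d^p).
\]
\end{MainThm}

For example, the singularity $xy=0$ over $W$, or over $W/p^nW$ with
$n\ge 2$, does not occur, even up to smooth parameters. So Murphy's law is
true over $\FF_p$ and false over $\ZZ/p^2\ZZ$. The proof of Theorem
\ref{Th-C} uses the divided Frobenius given by a lift, as in the work of
Deligne and Illusie \cite{Deligne-Illusie}, to split the Hodge filtration
equivariantly. This step is a variant of Wintenberger's splitting
\cite{Wintenberger}. Unobstructedness along divided power thickenings was
studied for Calabi-Yau varieties by Ekedahl and Shepherd-Barron \cite{ESB}.

We do not classify the deformation rings in which $p\ne 0$, and we do not
know whether Theorem \ref{Th-A} holds with a cyclic group $G$.

\medskip

The prime $p$ is arbitrary. Dieudonn\'e modules and crystals are covariant.
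A group action on a polarised abelian variety is required to preserve the
polarisation.

\setcounter{tocdepth}{1}
\tableofcontents

%---------------------------------------------------------------

\section{Deformations and crystals}
\label{Se-Def}

This section fixes the notation and lists the results of deformation theory
that will be used.

\subsection{Deformation functors}

Let $\Art$ be the category of local Artin $W$-algebras with residue field
$k$. A surjection $R'\to R$ in $\Art$ is called small if its kernel is
annihilated by the maximal ideal of $R'$.

Let $X$ be an abelian variety or a $p$-divisible group over $k$. A
homomorphism between deformations over $R\in\Art$ is determined by its
special fibre \cite[Lemma 1.1.3]{Katz}; we refer to this as rigidity. For a
set $\Gamma$ of endomorphisms of $X$ let $\Def(X,\Gamma)$ be the functor on
$\Art$ of isomorphism classes of deformations of $X$ to which all elements
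of $\Gamma$ lift. It depends only on the ring generated by $\Gamma$, and for
a $p$-divisible group only on the $\ZZ_p$-algebra generated by $\Gamma$. If
a polarisation $\lambda$ is required to lift as well, we write
$\Def(X,\lambda,\Gamma)$. These functors are pro-representable
\cite[\S1.4]{CCO}. By the Serre-Tate theorem \cite[Theorem 1.2.1]{Katz} they
do not change when an abelian variety is replaced by its $p$-divisible
group.

\subsection{Crystals}

The Dieudonn\'e crystal $\DD(X)$ of a $p$-divisible group $X$ over
$R\in\Art$ comes with an exact sequence of free $R$-modules
\[
0\to\Fil(X)\to\DD(X)_R\to\Lie(X)\to 0.
\]
If $R=k$ and if $M(X)$ denotes the Dieudonn\'e module of $X$, then
$\DD(X)_k=M(X)/pM(X)$ and $\Lie(X)=M(X)/VM(X)$; see \cite{Mazur-Messing}.

\begin{Thm}[{\cite[Ch.~V, Theorem 1.6]{Messing}}]
\label{Th-GM}
Let $R'\to R$ be a surjection in $\Art$ whose kernel is equipped with
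nilpotent divided powers. The functor $X'\mapsto(X'_R,\Fil(X'))$ is an
equivalence between $p$-divisible groups over $R'$ and pairs consisting of a
$p$-divisible group $X$ over $R$ and a direct summand of\/ $\DD(X)_{R'}$
that lifts $\Fil(X)$.
\qed
\end{Thm}

If $X$ comes from a principally polarised abelian scheme, then $\DD(X)$
carries a perfect alternating form \cite[5.1]{BBM}, and the polarisation
lifts if and only if the lifted filtration is isotropic.

For a small surjection with kernel $J$ we always use the trivial divided
powers. In this case the lifts of $\Fil(X)$ form a torsor under
\begin{equation}
\label{Eq-torsor}
\Hom_k(\Fil(X_k),\Lie(X_k))\otimes_kJ.
\end{equation}
If a group acts on $X$, the difference of two stable lifts is an invariant
element of \eqref{Eq-torsor}.

Let $O$ be the ring of integers of a finite unramified extension of $\QQ_p$.
A module over $O\otimes_{\ZZ_p}W$ is the direct sum of its components
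indexed by the embeddings $O\to W$. If $O$ acts on $X$, this applies to
$\DD(X)$, $\Fil(X)$, and $\Lie(X)$. A lift of $\Fil(X)$ is stable under $O$
if and only if it is the sum of lifts of the components.

\begin{Lemma}
\label{Le-rigid}
Let $X$ be a $p$-divisible group over $k$ with an action of $O$ such that
for each embedding $O\to W$ the associated component of either $\Fil(X)$ or
$\Lie(X)$ is zero. Let $\Gamma$ be an $O$-algebra of $O$-linear
endomorphisms of $X$. Then $\Def(X,\Gamma)$ is pro-represented by $W$.
\end{Lemma}

\begin{proof}
Along each small surjection the Hodge filtration has precisely one
$O$-stable lift. This lift is a sum of components of the crystal, so it is
stable under $\Gamma$. Now use Theorem \ref{Th-GM} and induction on the
length.
\end{proof}

%---------------------------------------------------------------

\section{Grassmannians of representations}
\label{Se-Grass}

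In this section we realise an arbitrary projective $\FF_p$-scheme as a space
of subrepresentations of a lattice, for a finite group that depends only on
$p$.

\subsection{Preliminaries}

Let $M$ be a finitely generated $\ZZ_p$-module on which a ring or a group
$\Gamma$ acts. We denote by $\Gr(M,\Gamma)$ the projective $\ZZ_p$-scheme
whose $T$-valued points are the $\Gamma$-equivariant locally free quotients
\[
L=(M\otimes\OOO_T)/U
\]
of arbitrary rank. A point will be specified by either $L$ or $U$. If $pM=0$
and if $L$ has positive rank everywhere, then $p\OOO_T=0$. When $\Gamma$ is
a ring, the assignment $L\mapsto L^{\oplus d}$ gives an isomorphism
\begin{equation}
\label{Eq-Morita}
\Gr(M,\Gamma)\cong\Gr(M^d,\Mat_d(\Gamma)).
\end{equation}
We write $e_{ij}$ for the matrix units.

\begin{Lemma}
\label{Le-two-gen}
If a ring $\Gamma$ is generated by $\gamma_1,\ldots,\gamma_d$, then the ring
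$\Mat_d(\Gamma)$ is generated by the two elements
\[
a=e_{11},\qquad
b=\sum_{i\le d}\gamma_ie_{ii}+\sum_{i<d}(e_{i,i+1}+e_{i+1,i}).
\]
\end{Lemma}

\begin{proof}
Assume that the subring generated by $a$ and $b$ contains
$e_{11},\ldots,e_{ii}$ with $i<d$, and let $f=1-e_{11}-\ldots-e_{ii}$. Then
it contains $fbe_{ii}=e_{i+1,i}$ and $e_{ii}bf=e_{i,i+1}$, thus also
$e_{i+1,i+1}$. By induction it contains all matrix units, and it contains
$e_{ii}be_{ii}=\gamma_ie_{ii}$.
\end{proof}

\subsection{Modular representations}

Let $\KKK$ be the path algebra over $\FF_p$ of the quiver with two vertices
and three parallel arrows. It has dimension $5$, and a $\KKK$-module is a
pair of $\FF_p$-vector spaces with three linear maps from the first to the
second. We put
\[
G_0=\GL_2(\KKK).
\]
The following is a scheme-theoretic form of results of Reineke
\cite{Reineke} and Ringel \cite{Ringel}. The first step of the proof is the
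description of a projective scheme by truncated point modules; cf.\
\cite{ATV}.

\begin{Prop}
\label{Pr-module}
For each projective $\FF_p$-scheme $Y$ there are a finite
$\FF_p[G_0]$-module $M$ and an open and closed immersion $Y\to\Gr(M,G_0)$
such that the tautological quotient has positive rank everywhere on $Y$.
\end{Prop}

\begin{proof}
Write $Y=\Proj S/I$ with $S=\FF_p[t_0,\ldots,t_n]$, where $I$ is generated
by homogeneous elements of degrees between $1$ and some $s\ge 1$. Let
\[
M_1=\bigoplus_{i=0}^sS_i/I_i,
\]
viewed as a quotient of $S$, and let $\Gamma\subseteq\End(M_1)$ be generated
by the $t_j$ and by the projections to the homogeneous components. A
$T$-valued point of $\Gr(M_1,\Gamma)$ is a graded quotient
$L=\bigoplus L_i$. We consider the open and closed subscheme where all $L_i$
have rank one; it is annihilated by $p$. For a point of this subscheme let
$U_1$ be the kernel of $S_1\otimes\OOO_T\to L_1$. Then $S_{i-1}U_1$ maps to
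zero in $L_i$, so we get a surjective and thus bijective map
$L_1^{\otimes i}\to L_i$. Hence $L$ is determined by the point $L_1$ of
$\mathbb P^n(T)$, and the only condition on $L_1$ is that $I_i$ maps to zero
in $L_1^{\otimes i}$ for $i\le s$. So the subscheme is $Y$.

By \eqref{Eq-Morita} and Lemma \ref{Le-two-gen} we can replace $M_1$ by a
power $M_2$, and $\Gamma$ by a ring generated by two elements $a$ and $b$.
Let $M_3=M_2\oplus M_2$ be the $\KKK$-module given by the three maps
$1,a,b$. A point of $\Gr(M_3,\KKK)$ is a pair of submodules
$U,U'\subseteq M_2\otimes\OOO_T$ with locally free quotients such that
$U+aU+bU\subseteq U'$. On the open and closed locus where the two quotients
have equal rank we have $U=U'$. Thus $\Gr(M_2,\Gamma)$ is open and closed in
$\Gr(M_3,\KKK)$.

Finally let $M=M_3^2$. The group $G_0$ generates the ring $\Mat_2(\KKK)$
since it contains $1+xe_{12}$ and $1+xe_{21}$ for all $x\in\KKK$. Therefore
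$\Gr(M,G_0)\cong\Gr(M_3,\KKK)$ by \eqref{Eq-Morita}. In each step the rank
of the quotient is multiplied by a positive integer.
\end{proof}

\subsection{Lattices}

Let $m=p(p+1)$ and let $H$ be the alternating group on $m$ letters. Since
$m\ge 6$, this group is simple and not abelian. In particular it is
generated by elements of order prime to $p$. We consider the $H$-lattices
\[
\Omega_\ZZ=\ZZ^m/\ZZ(1,\ldots,1),\qquad\Omega=\Omega_\ZZ\otimes\ZZ_p.
\]
Let $\Omega'\subseteq\Omega$ be the image of the vectors with coordinate sum
zero. The coordinate sum identifies $\Omega/\Omega'$ with the trivial
$H$-module $\ZZ_p/m\ZZ_p=\FF_p$. As usual, a lower index $H$ denotes
coinvariants and an upper index $H$ denotes invariants.

\begin{Lemma}
\label{Le-Omega}
We have $(\Omega')_H=0$ and\/ $\Omega_H=\FF_p$ and\/
$(\Omega\otimes k)^H=0$.
\end{Lemma}

\begin{proof}
The module $\Omega'$ is generated by the differences $e_i-e_j$ of distinct
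basis vectors, which form a single $H$-orbit. Their common class $c$ in
$(\Omega')_H$ satisfies $c+c=c$ because $(e_1-e_2)+(e_2-e_3)=e_1-e_3$. This
gives the first two assertions. If $x\in k^m$ is invariant modulo constant
vectors, then $h\mapsto hx-x$ is a homomorphism $H\to k$, which must be
trivial. So $x$ is constant.
\end{proof}

Let $G_1=G_0\times H\times H$.

\begin{Prop}
\label{Pr-lattice}
For each projective $\FF_p$-scheme $Y$ there are a $\ZZ[G_1]$-lattice $\Xi$,
a $G_1$-stable $\ZZ_p$-lattice $\Lambda$ in $\Xi^8\otimes\QQ_p$, and an open
and closed immersion of $\ZZ_p$-schemes
\[
Y\to\Gr(\Lambda,G_1)
\]
such that every point $L=(\Lambda\otimes k)/U$ of\/ $Y(k)$ satisfies
$\Hom_{k[G_1]}(L,U)=0$.
\end{Prop}

The exponent $8$ will be used to obtain a principal polarisation.

\begin{proof}
Let $M$ be given by Proposition \ref{Pr-module}. We choose a surjective
homomorphism of $G_0$-modules $P=\ZZ_p[G_0]^{8r}\to M$ and denote its kernel
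by $P_0$, so $P_0\subseteq P\subseteq p^{-1}P_0$. Inside
$P\otimes\Omega\otimes\QQ_p$ we form the $(G_0\times H)$-lattice
\[
\Lambda_1=P\otimes\Omega+p^{-1}P_0\otimes\Omega'.
\]
We claim that there is an exact sequence of $(G_0\times H)$-modules
\begin{equation}
\label{Eq-Lambda1}
0\to p^{-1}P_0\otimes\Omega'\to\Lambda_1\to M\to 0,
\end{equation}
where $H$ acts trivially on $M$. Indeed, the cokernel of the inclusion is a
quotient of $P\otimes(\Omega/\Omega')=P/pP$. To identify it, choose a
decomposition of $\ZZ_p$-modules $\Omega=\ZZ_p\omega\oplus\Omega''$ with
$\Omega'=p\ZZ_p\omega\oplus\Omega''$. Then
\[
\Lambda_1=P\omega\oplus(p^{-1}P_0\otimes\Omega''),\qquad
p^{-1}P_0\otimes\Omega'=P_0\omega\oplus(p^{-1}P_0\otimes\Omega''),
\]
so the cokernel is $P/P_0=M$.

Let $\Lambda=\Lambda_1\otimes\Omega$, where the last factor of $G_1$ acts on
the new factor $\Omega$. This is a lattice in $\Xi^8\otimes\QQ_p$ for
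$\Xi=\ZZ[G_0]^r\otimes\Omega_\ZZ\otimes\Omega_\ZZ$. By \eqref{Eq-Lambda1}
and Lemma \ref{Le-Omega} we have
\begin{equation}
\label{Eq-coinv}
\Lambda_{H\times H}=M,\qquad(\Lambda\otimes k)^{1\times H}=0.
\end{equation}

Let $L$ be the tautological quotient on $\Gr(\Lambda,G_1)$. For an element
$h\in G_1$ of order prime to $p$, averaging over the powers of $h$ makes
$L^h$ a direct summand of $L$, compatibly with base change. So the condition
that $h$ acts trivially on $L$ defines an open and closed subscheme. It
follows that the condition that $H\times H$ acts trivially on $L$ defines an
open and closed subscheme too. By \eqref{Eq-coinv} this subscheme is
$\Gr(M,G_0)$, which contains $Y$ as an open and closed subscheme. For a
point of $Y(k)$, the image of an equivariant map
$L\to U\subseteq\Lambda\otimes k$ is fixed by $H\times H$, so it is zero by
\eqref{Eq-coinv}.
\end{proof}

%---------------------------------------------------------------

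\section{From Grassmannians to $p$-divisible groups}
\label{Se-pdiv}

We now attach a $p$-divisible group to a subrepresentation and give a
criterion for the two to have the same deformations.

\subsection{The construction}

Let $O=W(\FF_{p^3})$ and let $E$ be a $p$-divisible group over $k$ of height
$3$ and dimension $1$ with an action of $O$. We index the embeddings
$O\to W$ by $\ZZ/3\ZZ$ such that $\Lie(E)$ has index $0$ and such that
composition with the Frobenius of $W$ raises the index by one. Then
$M(E)=M_0\oplus M_1\oplus M_2$, where each $M_i$ has rank one, and
\begin{equation}
\label{Eq-ME}
VM_1=pM_0,\qquad VM_2=M_1,\qquad VM_0=M_2.
\end{equation}
Both $F$ and $V$ are topologically nilpotent on $M(E)$, so the Frobenius
kernel of $E$ is isomorphic to $\alpha_p$. We fix such an isomorphism, which
also gives $\Lie(E)=k$.

Let $\Delta$ be a finite group and let $\Lambda$ be a
$\ZZ_p[\Delta]$-lattice.

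\begin{Constr}
\label{Const-X}
Let $T$ be a $k$-scheme and let $U\subseteq\Lambda\otimes\OOO_T$ be a
$T$-valued point of $\Gr(\Lambda,\Delta)$. The Frobenius kernel $\alpha(U)$
of the vector group associated to $U$ is a finite locally free subgroup of
$\Lambda\otimes\alpha_{p,T}\subseteq\Lambda\otimes E_T$. It is stable under
$\Delta$, and it is stable under $O$ because $O$ acts on $\alpha_p$ by
scalars. We obtain a $p$-divisible group with an action of $O[\Delta]$,
\[
X_U=(\Lambda\otimes E_T)/\alpha(U),
\]
and an equivariant isogeny $\varphi_U:\Lambda\otimes E_T\to X_U$. Both are
compatible with base change in $T$. Since $\Lie(\alpha(U))=U$ we have
\begin{equation}
\label{Eq-U}
U=\Ker(\Lie(\varphi_U):\Lambda\otimes\OOO_T\to\Lie(X_U)).
\end{equation}
\end{Constr}

\begin{Lemma}
\label{Le-fibre}
Let $L=(\Lambda\otimes k)/U$ be a $k$-valued point of\/
$\Gr(\Lambda,\Delta)$.
\begin{enumerate}
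\renewcommand{\theenumi}{\roman{enumi}}
\item
\label{It-0}
The isogeny $\varphi_U$ induces an isomorphism
$\Lambda\otimes M_0\cong M(X_U)_0$.
\item
\label{It-1}
There is a bijection
$\Hom_{k[\Delta]}(\Fil(X_U)_1,\Lie(X_U)_1)\cong\Hom_{k[\Delta]}(L,U)$.
\item
\label{It-2}
We have $\Lie(X_U)_2=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $\varphi_U$ is a power of $\alpha_p$, so $M(X_U)$ lies between
$\Lambda\otimes M(E)$ and $\Lambda\otimes V^{-1}M(E)$. By \eqref{Eq-ME} we
have $V^{-1}M(E)=M_0\oplus p^{-1}M_1\oplus M_2$ and thus
\[
M(X_U)=(\Lambda\otimes M_0)\oplus Q\oplus(\Lambda\otimes M_2),\qquad
\Lambda\otimes M_1\subseteq Q\subseteq\Lambda\otimes p^{-1}M_1.
\]
This gives \eqref{It-0} and \eqref{It-2}, and moreover
\[
\Lie(X_U)_1=Q/(\Lambda\otimes M_1),\qquad
\Fil(X_U)_1=(\Lambda\otimes M_1)/pQ.
\]
By \eqref{Eq-U}, the lattice $VQ$ is the inverse image of $U$ in
$\Lambda\otimes M_0$. Hence $V$ induces a bijection $\Lie(X_U)_1\to U$, and
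$p^{-1}V$ induces a bijection $\Fil(X_U)_1\to L$. Both maps are
$\Delta$-equivariant and semilinear with respect to the inverse Frobenius of
$k$, which proves \eqref{It-1}.
\end{proof}

\subsection{Universality}

Let $y$ be a $k$-valued point of $\Gr(\Lambda,\Delta)$, given by
$L=(\Lambda\otimes k)/U$, and let $R_y$ be the completed local ring of
$\Gr(\Lambda,\Delta)\otimes W$ at $y$. If $pR_y=0$, then Construction
\ref{Const-X} defines a morphism of functors on $\Art$
\begin{equation}
\label{Eq-univ}
\Hom_W(R_y,-)\to\Def(X_U,O[\Delta]);
\end{equation}
here the left hand side is empty on every ring in which $p\ne 0$.

\begin{Prop}
\label{Pr-univ}
If $pR_y=0$ and\/ $\Hom_{k[\Delta]}(L,U)=0$, then \eqref{Eq-univ} is an
isomorphism.
\end{Prop}

\begin{proof}
Let $U_1$ and $U_2$ be two lifts of $U$ to $R\in\Art$. By rigidity, an
isomorphism of deformations $X_{U_1}\cong X_{U_2}$ carries $\varphi_{U_1}$
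to $\varphi_{U_2}$. Then $U_1=U_2$ by \eqref{Eq-U}. So \eqref{Eq-univ} is
injective.

We prove surjectivity by induction on the length. Let $R'\to R$ be a small
surjection and let $X'$ be an equivariant deformation of $X_U$ over $R'$. By
the inductive hypothesis we have $pR=0$, and $X=X'_R$ is the group attached
to a lift $U_R$ of $U$. Let $D=\DD(X)_{R'}$. By Lemma \ref{Le-fibre}
\eqref{It-0} and Nakayama's lemma, the isogeny $\varphi_{U_R}$ induces a
$\Delta$-equivariant isomorphism
\begin{equation}
\label{Eq-D0}
\Lambda\otimes(\DD(E_R)_{R'})_0\cong D_0.
\end{equation}
The $R'$-module $(\DD(E_R)_{R'})_0$ is free of rank one, and its reduction
to $R$ is $\Lie(E_R)$. Thus \eqref{Eq-D0} identifies the submodules of $D_0$
with those of $\Lambda\otimes R'$, and $\Fil(X')_0$ corresponds to a
$\Delta$-stable direct summand
\[
U'\subseteq\Lambda\otimes R',
\]
which lifts $U_R$ by \eqref{Eq-U}. This gives a homomorphism $R_y\to R'$. In
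particular $pR'=0$, and $X''=X_{U'}$ is a second equivariant lift of $X$.

By Theorem \ref{Th-GM} it remains to show that $\Fil(X')=\Fil(X'')$ inside
$D$. We compare the three components. The isogeny $\varphi_{U'}$ lifts
$\varphi_{U_R}$, so it induces the same isomorphism \eqref{Eq-D0}, and by
\eqref{Eq-U} the submodule $\Fil(X'')_0$ corresponds to $U'$ as well. The
components of index $1$ are two $\Delta$-stable lifts of $\Fil(X)_1$. Their
difference lies in
\[
\Hom_{k[\Delta]}(\Fil(X_U)_1,\Lie(X_U)_1)\otimes_k\Ker(R'\to R),
\]
which is zero by Lemma \ref{Le-fibre} \eqref{It-1}. The components of index
$2$ are both equal to $D_2$ by Lemma \ref{Le-fibre} \eqref{It-2}.
\end{proof}

%---------------------------------------------------------------

\section{From $p$-divisible groups to abelian varieties}
\label{Se-AV}

In this section we prove Theorems \ref{Th-A} and \ref{Th-B}. Let $\mu$ be
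the group of complex roots of unity of order dividing $p^3-1$. The group in
these theorems is
\begin{equation}
\label{Eq-G}
G=G_1\times\mu=\GL_2(\KKK)\times H\times H\times\mu.
\end{equation}
We fix a projective $\FF_p$-scheme $Y_0$, put $T=Y_0\otimes k$, and choose
$\Xi$ and $\Lambda$ for $Y_0$ as in Proposition \ref{Pr-lattice}. Thus $T$
is open and closed in $\Gr(\Lambda,G_1)\otimes W$. Let
$\mathcal U\subseteq\Lambda\otimes\OOO_T$ be the tautological submodule.

\subsection{A constant abelian variety}

The field $K=\QQ(\mu)$ is a CM field with ring of integers
$\OOO_K=\ZZ[\mu]$. The prime $p$ is unramified in $K$ with residue degree
$3$. Since the decomposition group has odd order, we have $\Fq\ne\bar\Fq$
for all primes $\Fq$ above $p$. Let $\Sigma$ be a set of representatives of
these primes modulo complex conjugation, and fix $\Fp\in\Sigma$. We identify
$\OOO_{K,\Fp}$ with $O$.

Choose a CM type of $K$, viewed as a set of embeddings $K\to W[1/p]$, which
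contains exactly one of the three embeddings that induce $\Fp$. There is an
abelian variety in characteristic zero with complex multiplication by
$\OOO_K$ of this type, and with a polarisation whose Rosati involution
induces complex conjugation on $K$. It is defined over a number field and
has potentially good reduction; see \cite[\S22]{Mumford} and
\cite[Ch.~1]{CCO}. Let $B$ over $k$ be its reduction. Each factor
$B[\Fq^\infty]$ of $B[p^\infty]$ has height $3$, so the components of its
Dieudonn\'e module have rank one. By the choice of the CM type,
\[
E=B[\Fp^\infty]
\]
has dimension one, as required in section \ref{Se-pdiv}.

The group $G$ acts on $\Xi\otimes B$. A positive definite $G_1$-invariant
integral form on $\Xi$ and the polarisation of $B$ define a $G$-invariant
polarisation of $\Xi\otimes B$. Let $A_0=(\Xi\otimes B)^8$ with the product
polarisation $\lambda$. The action of $G$ and the polarisation $\lambda$
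will be transported along quasi-isogenies without a change of notation.

\begin{Lemma}
\label{Le-ell}
There is an abelian variety $A_1$ with a quasi-isogeny $A_0\to A_1$ which is
an isomorphism on $p$-divisible groups such that for each prime $\ell\ne p$
the lattice $T_\ell A_1$ is $G$-stable and self-dual with respect to
$\lambda$.
\end{Lemma}

\begin{proof}
This is a form of Zarhin's trick \cite{Zarhin}. For almost all $\ell$ the
lattice $T_\ell A_0$ has the required properties, so it suffices to find
such a lattice for one $\ell$ at a time. Since $-1$ is a sum of four squares
in $\QQ_\ell$, quaternion multiplication gives a matrix
$\beta\in\Mat_4(\QQ_\ell)$ with $\beta^t\beta=-1$. The graphs of $\beta$ and
$-\beta$ are complementary isotropic subspaces of $\QQ_\ell^8$ for the
standard form. Their tensor products with $V_\ell(\Xi\otimes B)$ are
complementary $G$-stable Lagrangian subspaces of $V_\ell A_0$. We take the
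sum of a $G$-stable lattice in the first and its dual lattice in the second.
\end{proof}

\subsection{The family}

Write $A_1[p^\infty]=Z\times\bar Z$, where $Z$ is the product of the factors
$A_1[\Fq^\infty]$ with $\Fq\in\Sigma$. The polarisation induces a
quasi-isogeny $\lambda:\bar Z\to Z^\vee$. We consider the $p$-divisible
group over $T$
\[
\XXX=X_{\mathcal U}\times
\prod_{\Fq\in\Sigma\setminus\{\Fp\}}A_1[\Fq^\infty]_T.
\]
Since $A_1[\Fp^\infty]=\Xi^8\otimes E$ and since $\Lambda$ is a lattice in
$\Xi^8\otimes\QQ_p$, the isogeny $\varphi_{\mathcal U}$ gives a
$G$-equivariant quasi-isogeny $\rho:Z_T\to\XXX$. Together with
$(\rho^\vee)^{-1}\circ\lambda$ it defines a quasi-isogeny
\begin{equation}
\label{Eq-rho}
A_1[p^\infty]_T\to\XXX\times\XXX^\vee.
\end{equation}

There is an abelian scheme $\AAA$ over $T$ with a quasi-isogeny
$A_{1,T}\to\AAA$ which induces \eqref{Eq-rho} and which is an isomorphism on
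$\ell$-divisible groups for $\ell\ne p$. Namely, multiply \eqref{Eq-rho} by
a power $p^n$ to get an isogeny, divide $A_{1,T}$ by its kernel, and take
$p^{-n}$ times the projection. On $\XXX\times\XXX^\vee$ the group $G$ acts
by the given action and its contragredient, and $\lambda$ is the perfect
pairing between the two factors. In view of Lemma \ref{Le-ell} it follows
that $\lambda$ is a principal polarisation of $\AAA$ and that $G$ acts on
$(\AAA,\lambda)$ by automorphisms.

\begin{Prop}
\label{Pr-family}
For each $y\in T(k)$ the family $\AAA$ induces an isomorphism
\[
\Hom_W(\hat\OOO_{T,y},-)\cong\Def(\AAA_y,\lambda,G).
\]
\end{Prop}

\begin{proof}
By the Serre-Tate theorem we may pass to the $p$-divisible group. The action
of $\mu$ on a deformation extends to an action of $\OOO_K\otimes\ZZ_p$ by
rigidity. So the deformation is a product indexed by the primes above $p$,
and $\lambda$ identifies the factor at $\bar\Fq$ with the dual of the factor
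at $\Fq$. Conversely, the factors at the primes in $\Sigma$ can be deformed
independently. Hence $\Def(\AAA_y,\lambda,G)$ is the product of the functors
\[
\Def(\AAA_y[\Fq^\infty],\OOO_{K,\Fq}[G_1]),\qquad\Fq\in\Sigma.
\]
For $\Fq\ne\Fp$ we have $\AAA_y[\Fq^\infty]=\Xi^8\otimes B[\Fq^\infty]$, and
the functor is pro-represented by $W$ by Lemma \ref{Le-rigid}. For
$\Fq=\Fp$ we apply Proposition \ref{Pr-univ}.Its hypotheses hold by Proposition \ref{Pr-lattice}, with
$R_y=\hat\OOO_{T,y}$.
\end{proof}

\subsection{The fixed point scheme}

Let $N\ge 3$ be prime to $p$. We fix a primitive $N$-th root of unity in $W$
in order to define symplectic level structures. Recall that an automorphism
of a polarised abelian variety which is trivial on the $N$-torsion is the
identity \cite[\S21, Theorem 5]{Mumford}. Consequently, for a homomorphism
$G\to\Sp_{2g}(\ZZ/N\ZZ)$ the closed subscheme $(\MMM_{g,N})^G$ classifies
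principally polarised abelian schemes with an action of $G$ and an
equivariant symplectic level $N$ structure. Its completed local ring at a
$k$-valued point pro-represents the associated functor $\Def(A,\lambda,G)$.

Let $g=\dim A_1$. A symplectic basis of $A_1[N]$ defines such a homomorphism
and a level structure on $\AAA$, thus a morphism
\[
j:T\to(\MMM_{g,N})^G.
\]

\begin{Prop}
\label{Pr-immersion}
The morphism $j$ is an open and closed immersion.
\end{Prop}

\begin{proof}
By Proposition \ref{Pr-family}, $j$ is \'etale. It is proper because $T$ is
proper over $W$ and the target is separated. So it suffices to show that $j$
is injective on $k$-valued points.

Let $y,y'\in T(k)$ correspond to $U,U'\subseteq\Lambda\otimes k$, and let
$u:\AAA_y\to\AAA_{y'}$ be an isomorphism that preserves the polarisation and
the level structure. Then $u$ commutes with $G$. We view $u$ as a
self-quasi-isogeny of $A_1$. By Lemma \ref{Le-fibre} \eqref{It-0}, its
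component at $\Fp$ maps $\Lambda\otimes M_0$ onto itself. Since $u$ commutes
with $V$ and since $M(E)=M_0\oplus VM_0\oplus V^2M_0$ by \eqref{Eq-ME}, this
component is an automorphism of $\Lambda\otimes E$.

Let $(A_2,\lambda)$ be the principally polarised abelian variety over $k$
which is constructed like $\AAA$, but with $\Lambda\otimes E$ in place of
$X_{\mathcal U}$. Then $u$ is an automorphism of $T_\ell A_2$ for
$\ell\ne p$ and of $A_2[\Fq^\infty]$ for $\Fq\in\Sigma$. The same holds for
the conjugate primes because $u$ preserves $\lambda$. So $u$ is an
automorphism of $(A_2,\lambda)$ which is trivial on $A_2[N]=A_1[N]$, and
thus $u=1$. This means that the isomorphism $X_U\to X_{U'}$ carries
$\varphi_U$ to $\varphi_{U'}$, and $U=U'$ by \eqref{Eq-U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-B}]
A projective $k$-scheme $Y$ has a projective model $Y_0$ over a finite
subfield of $k$. We regard $Y_0$ as an $\FF_p$-scheme. Then $Y$ is open and
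closed in $T=Y_0\otimes_{\FF_p}k$, and Proposition \ref{Pr-immersion}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}]
An algebraisable ring $R$ is a completed local ring of a projective
$k$-scheme, so it takes the form $\hat\OOO_{T,y}$ for some $Y_0$. Thus (i)
implies (ii) by Proposition \ref{Pr-family}. Clearly (ii) implies (iii). In
(iii) we may assume that the set of endomorphisms is finite, say with $n$
elements. The scheme of $n$-tuples of endomorphisms of the universal abelian
scheme over $\MMM_{g,N}$ is locally of finite type over $W$, and by rigidity
$R$ is its completed local ring at a $k$-valued point. Since $pR=0$ this
gives (i).

For the last assertion let $U=\mathcal U_y$, and let $A$ be an abelian
variety which is obtained from $A_1$ by replacing only the factor
$A_1[\Fp^\infty]$ by $X_U$. Then $G$ acts on $A$, and $\Def(A,G)$ is a
product over all primes above $p$. The factor at $\Fp$ is pro-represented by
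$R$ by Proposition \ref{Pr-univ}, and all other factors are pro-represented
by $W$ by Lemma \ref{Le-rigid}.
\end{proof}

\subsection{Few endomorphisms}

\begin{Cor}
\label{Co-End}
Every algebraisable $k$-algebra is the universal deformation ring of an
abelian variety with two endomorphisms, and also of a principally polarised
abelian variety with one endomorphism.
\end{Cor}

\begin{proof}
Let $A$ be given by Theorem \ref{Th-A}, in the unpolarised or in the
polarised version, and let $\Gamma\subseteq\End(A)$ be the ring generated by
the elements $\gamma_1,\ldots,\gamma_d$ of $G$. A deformation of $A^n$ to
which the matrix units lift is the $n$-th power of a deformation of $A$.
Thus
\[
\Def(A^n,\Mat_n(\Gamma))\cong\Def(A,\Gamma),
\]
and similarly in the polarised case, using the product polarisation. The
first assertion now follows from Lemma \ref{Le-two-gen}.

In the polarised case let $n=d+2$ and
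\[
c=\sum_{i<n}e_{i,i+1}+\sum_{i\le d}\gamma_ie_{i,i+2}.
\]
If $c$ and the polarisation lift, so does the Rosati adjoint $c^\dagger$. It
therefore suffices to show that $c$ and $c^\dagger$ generate
$\Mat_n(\Gamma)$. The subring that they generate is stable under $\dagger$.
Let $i<n$ and assume that this subring contains $e_{hh}$ for all $h<i$. With
$f=1-\sum_{h<i}e_{hh}$ it then contains $(fc)^{n-i}=e_{in}$, hence $e_{ni}$
and $e_{ii}$. By induction it contains all matrix units, and thus all
entries of $c$.
\end{proof}

%---------------------------------------------------------------

\section{Lifts modulo $p^2$}
\label{Se-W2}

Let $A$ be an abelian variety over $k$ and let
$\Gamma=\{\gamma_1,\ldots,\gamma_n\}$ be a set of endomorphisms of $A$.
Finiteness of $\Gamma$ is no restriction since $\End(A)$ is a finitely
generated group. We treat the unpolarised and the principally polarised case
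together; all references to a bilinear form apply to the second case only.

Let $M=M(A[p^\infty])$ and $D=M/pM$. The Hodge filtration
$\Fil=VM/pM\subseteq D$ is the kernel of $F$ on $D$. The polarisation gives
a perfect alternating form on $M$ with
$\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$, where $\sigma$ is the
Frobenius of $W$, and $\Fil$ is Lagrangian. The graded space
\[
D'=\Fil\oplus\,D/\Fil
\]
inherits an action of $\Gamma$ and a perfect alternating form for which both
summands are Lagrangian.

\subsection{Splitting the Hodge filtration}

\begin{Lemma}
\label{Le-phi}
If $A$ lifts to $W/p^2W$ together with $\Gamma$ and the polarisation, there
is a $\Gamma$-equivariant $\sigma$-linear bijection $\phi:D'\to D$ with
$\langle\phi x,\phi y\rangle=\sigma\langle x,y\rangle$.
\end{Lemma}

\begin{proof}
The comparison of crystalline and de Rham cohomology for the canonical
divided powers of $p$, which is valid for $p=2$ as well, identifies the
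Hodge filtration of the lift with a $\Gamma$-stable isotropic direct summand
of $M/p^2M$ that lifts $\Fil$. Let $M'\subseteq M$ be its inverse image.
Then $M'+pM=VM$ and $M'\cap pM=pM'+p^2M$. Thus $p^{-1}F$ maps $M'$ into $M$
and $M'\cap pM$ into $pM$, so it induces a map $\phi_1:\Fil\to D$. Let
$\phi_0:D/\Fil\to D$ be induced by $F$, and let $\phi=\phi_1\oplus\phi_0$.
This map is equivariant. It is surjective, and thus bijective, because
\[
p^{-1}F(M')+F(M)=p^{-1}F(VM)=M.
\]
The relation $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$ gives the
compatibility with the forms; for two elements of $\Fil$ one uses that
$\langle M',M'\rangle\subseteq p^2W$.
\end{proof}

We will use the following result of Bate, Martin, R\"ohrle, and Tange.

\begin{Thm}[{\cite[Theorem 3.3]{BMRT}}]
\label{Th-BMRT}
Let a reductive group $\GG$ over $k$ act on an affine variety. Let $v$ be a
point and $\nu$ a cocharacter of\/ $\GG$ such that
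$v'=\lim_{t\to 0}\nu(t)v$ exists and lies in $\GG(k)v$. Then $v'=uv$ for an
element $u$ of the unipotent radical of the parabolic subgroup defined by
$\nu$.
\qed
\end{Thm}

\begin{Prop}
\label{Pr-split}
Under the hypothesis of Lemma \ref{Le-phi}, the subspace $\Fil$ of $D$ has a
$\Gamma$-stable complement, which can be chosen Lagrangian in the polarised
case.
\end{Prop}

\begin{proof}
Let $\GG=\GL(D)$ in the unpolarised case and $\GG=\Sp(D)$ in the polarised
case. It acts on $\End(D)^n$ by conjugation. Let $v$ be the point given by
$\Gamma$. We choose a complement $C_0$ of $\Fil$, Lagrangian in the
polarised case, and let $\nu(t)$ act by $t$ on $\Fil$ and by $t^{-1}$ on
$C_0$. The associated parabolic subgroup is the stabiliser of $\Fil$. Since
$\Gamma$ preserves $\Fil$, the limit $v'=\lim_{t\to0}\nu(t)v$ exists. Under
the isomorphism $D\cong D'$ defined by $C_0$ it is the action of $\Gamma$ on
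$D'$.

Conjugation by the map $\phi$ of Lemma \ref{Le-phi} is a $\sigma$-linear
automorphism of $\End(D)^n$ which normalises $\GG(k)$ and sends $v'$ to $v$.
It is a homeomorphism for the Zariski topology, so the orbits of $v$ and
$v'$ have the same dimension. Since $v'$ lies in the closure of the orbit of
$v$, the two orbits coincide. By Theorem \ref{Th-BMRT} we have
$v'=uvu^{-1}$ for some $u\in\GG(k)$ that stabilises $\Fil$. Then
$u^{-1}C_0$ is the required complement.
\end{proof}

\subsection{Proof of Theorem \ref{Th-C}}

Let $D=\Fil\oplus\,C$ be a decomposition as in Proposition \ref{Pr-split}.
Let $\Theta$ be the $k$-vector space of all $\Gamma$-equivariant linear maps
$t:\Fil\to C$, subject in the polarised case to the condition
\[
\langle x,ty\rangle+\langle tx,y\rangle=0
\quad\text{for }x,y\in\Fil.
\]
Let $S\in\Art$ be a $k$-algebra whose maximal ideal $\Fm_S$ carries
nilpotent divided powers. The value of the crystal of $A$ at $S\to k$ is
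$D\otimes_kS$, and the lifts of $\Fil$ are the graphs of the linear maps
$\Fil\to C\otimes\Fm_S$. Since both $\Fil$ and $C$ are stable and isotropic,
a graph is stable and isotropic if and only if the map lies in
$\Theta\otimes\Fm_S$. Thus Theorem \ref{Th-GM} gives a bijection
\begin{equation}
\label{Eq-PD}
\Hom_W(R,S)\cong\Theta\otimes_k\Fm_S,
\end{equation}
which is functorial for divided power homomorphisms. In particular, the
tangent space of $R/pR$ is $\Theta$.

Let $t_1,\ldots,t_d$ be a basis of $\Theta$ and let
\[
S=k[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p).
\]
This is the quotient of the divided power polynomial algebra in the $x_i$ by
the divided power ideal generated by all $x_i^{[r]}$ with $r\ge p$. The
resulting divided powers on $\Fm_S$ are nilpotent because the $r$-th divided
power takes values in degrees $\ge r$. For the same reason they induce the
trivial divided powers on $\Fm_S/\Fm_S^2$. By \eqref{Eq-PD}, the element
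$\sum t_i\otimes x_i$ defines a homomorphism $R/pR\to S$ which is bijective
on cotangent spaces, and hence surjective. A choice of preimages of the
$x_i$ gives surjective homomorphisms
\[
k[[x_1,\ldots,x_d]]\to R/pR\to S
\]
whose composition is the natural projection. This proves Theorem \ref{Th-C}.
\qed

\begin{Cor}
Let $W'$ be either $W$ or $W/p^nW$ with $n\ge 2$. There is no deformation
ring $R$ as in Theorem \ref{Th-C} with an isomorphism of $W$-algebras
\[
R[[u_1,\ldots,u_a]]\cong W'[[x,y,v_1,\ldots,v_b]]/(xy).
\]
\end{Cor}

\begin{proof}
Such an isomorphism gives a homomorphism $R\to W/p^2W$, so Theorem
\ref{Th-C} applies. Divide both sides by $p$ and by the $p$-th powers of all
elements of the maximal ideal. The left hand side then has embedding
dimension $d+a$ and length $p^{d+a}$, while the right hand side has
embedding dimension $b+2$ and length $(2p-1)p^b<p^{b+2}$.
\end{proof}

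\begin{Remark}
The exponent $p$ in Theorem \ref{Th-C} cannot be improved. Let $A$ be an
ordinary elliptic curve over $k$ and let $\gamma$ be an endomorphism whose
eigenvalues on the connected and on the \'etale part of $A[p^\infty]$ differ
by $p$ times a unit. In terms of the Serre-Tate parameter $q$, the
endomorphism $\gamma$ lifts if and only if $q^p=1$; see
\cite[Theorem 2.1]{Katz}. So the deformation ring is $W[[x]]/((1+x)^p-1)$.
\end{Remark}

%---------------------------------------------------------------

\begin{thebibliography}{BMRT}

\bibitem[ATV]{ATV}
M.~Artin, J.~Tate, M.~Van den Bergh: Some algebras associated to
automorphisms of elliptic curves. The Grothendieck Festschrift, Vol.~I,
33--85, Birkh\"auser, 1990.

\bibitem[BMRT]{BMRT}
M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange: Closed orbits and uniform
$S$-instability in geometric invariant theory. Trans. Amer. Math. Soc. 365
(2013), 3643--3673.

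\bibitem[BBM]{BBM}
P.~Berthelot, L.~Breen, W.~Messing: Th\'eorie de Dieudonn\'e cristalline II.
Lecture Notes in Math. 930, Springer, 1982.

\bibitem[CCO]{CCO}
C.-L.~Chai, B.~Conrad, F.~Oort: Complex multiplication and lifting problems.
Math. Surveys Monogr. 195, Amer. Math. Soc., 2014.

\bibitem[DI]{Deligne-Illusie}
P.~Deligne, L.~Illusie: Rel\`evements modulo $p^2$ et d\'ecomposition du
complexe de de Rham. Invent. Math. 89 (1987), 247--270.

\bibitem[DP]{Deligne-Pappas}
P.~Deligne, G.~Pappas: Singularit\'es des espaces de modules de Hilbert, en
les caract\'eristiques divisant le discriminant. Compositio Math. 90 (1994),
59--79.

\bibitem[De]{Deuring}
M.~Deuring: Die Typen der Multiplikatorenringe elliptischer
Funktionenk\"orper. Abh. Math. Sem. Hansischen Univ. 14 (1941), 197--272.

\bibitem[Do]{Dorobisz}
K.~Dorobisz: The inverse problem for universal deformation rings and the
special linear group. Trans. Amer. Math. Soc. 368 (2016), 8597--8613.

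\bibitem[EM]{EM}
T.~Eardley, J.~Manoharmayum: The inverse deformation problem. Compos. Math.
152 (2016), 1725--1739.

\bibitem[ES]{ESB}
T.~Ekedahl, N.~I.~Shepherd-Barron: Tangent lifting of deformations in mixed
characteristic. J. Algebra 291 (2005), 108--128.

\bibitem[Gr]{Gross}
B.~H.~Gross: On canonical and quasi-canonical liftings. Invent. Math. 84
(1986), 321--326.

\bibitem[Ka]{Katz}
N.~Katz: Serre-Tate local moduli. Surfaces alg\'ebriques, Lecture Notes in
Math. 868, 138--202, Springer, 1981.

\bibitem[MM]{Mazur-Messing}
B.~Mazur, W.~Messing: Universal extensions and one dimensional crystalline
cohomology. Lecture Notes in Math. 370, Springer, 1974.

\bibitem[Me]{Messing}
W.~Messing: The crystals associated to Barsotti-Tate groups: with
applications to abelian schemes. Lecture Notes in Math. 264, Springer, 1972.

\bibitem[MB]{Moret-Bailly}
L.~Moret-Bailly: Familles de courbes et de vari\'et\'es ab\'eliennes sur
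$\mathbb P^1$. Ast\'erisque 86 (1981), 109--140.

\bibitem[Mu]{Mumford}
D.~Mumford: Abelian varieties. Oxford University Press, 1970.

\bibitem[O1]{Oort-Local}
F.~Oort: Finite group schemes, local moduli for abelian varieties, and
lifting problems. Compositio Math. 23 (1971), 265--296.

\bibitem[O2]{Oort-Lifting}
F.~Oort: Lifting algebraic curves, abelian varieties, and their
endomorphisms to characteristic zero. Algebraic geometry, Bowdoin 1985,
Proc. Sympos. Pure Math. 46, Part 2, 165--195, Amer. Math. Soc., 1987.

\bibitem[Pa]{Pappas}
G.~Pappas: On the arithmetic moduli schemes of PEL Shimura varieties.
J. Algebraic Geom. 9 (2000), 577--605.

\bibitem[RZ]{Rapoport-Zink}
M.~Rapoport, Th.~Zink: Period spaces for $p$-divisible groups. Ann. of Math.
Stud. 141, Princeton University Press, 1996.

\bibitem[Re]{Reineke}
M.~Reineke: Every projective variety is a quiver Grassmannian. Algebr.
Represent. Theory 16 (2013), 1313--1314.

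\bibitem[Ri]{Ringel}
C.~M.~Ringel: Quiver Grassmannians for wild acyclic quivers. Proc. Amer.
Math. Soc. 146 (2018), 1873--1877.

\bibitem[Va]{Vakil}
R.~Vakil: Murphy's law in algebraic geometry: badly-behaved deformation
spaces. Invent. Math. 164 (2006), 569--590.

\bibitem[Wi]{Wintenberger}
J.-P.~Wintenberger: Un scindage de la filtration de Hodge pour certaines
vari\'et\'es alg\'ebriques sur les corps locaux. Ann. of Math. 119 (1984),
511--548.

\bibitem[Za]{Zarhin}
Yu.~G.~Zarhin: A finiteness theorem for unpolarized abelian varieties over
number fields with prescribed places of bad reduction. Invent. Math. 79
(1985), 309--321.

\end{thebibliography}

\end{document}
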